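\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\rd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Lh}{\widehat L}

\title{A short proof of global existence and decay for the\\ two-dimensional cubic Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Li proved that the Soler model in two space dimensions has global solutions for small compactly supported data, with a smallness threshold and a pointwise decay estimate that are uniform in the mass $m\in[0,1]$. We give a short, self-contained proof of their theorem. Once the solution and the source are measured in the same Lorentz invariant pointwise norm, Picard iteration converges globally in time. No null decomposition, bootstrap argument or local existence theory is needed. The same estimates improve the scattering rate from $t^{-1/2}$ to $t^{-1}\ln t$. We also remove the logarithmic loss from the refined decay estimate for $m=0$.
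\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Model problem}

The Soler model \cite{So70} for a spinor field $\psi(t,x)\in\CC^2$, $x\in\RR^2$, is the equation
\begin{equation}\label{eq:model}
i\gamma^\mu\del_\mu\psi+m\psi=F(\psi):=(\psi^*\gamma^0\psi)\psi,
\qquad \psi(2,\cdot)=\psi_0 .
\end{equation}
We take $m\in[0,1]$ and $t\ge2$, and write $r=|x|$. With $g=\mathrm{diag}(-1,1,1)$, the $2\times2$ matrices $\gamma^\mu$ obey
\begin{equation}\label{eq:gamma}
\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=-2g^{\mu\nu}I_2,
\qquad (\gamma^\mu)^*=-g_{\mu\nu}\gamma^\nu .
\end{equation}
Uniformly in $m$, free solutions decay only like $t^{-1/2}$. The obvious bound for $\|F(\psi)(t)\|_{L^2}$ is therefore $t^{-1}$, which just fails to be integrable.

At the critical regularity, small data global well-posedness and scattering are due to Bournaveas and Candy \cite{BoCa16} for $m=0$ and to Bejenaru and Herr \cite{BeHe16} for $m>0$. Candy and Herr \cite{CaHe23} treated the two cases together by bilinear Fourier restriction estimates; see \cite{CaHeNa26} for large solutions. These results are set in unweighted Sobolev spaces and do not give pointwise rates.

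Pointwise decay uniform in $m$ was established by Dong and Li \cite{DoLi22}, building on \cite{DoLeWy21,DoWy24}. For $m=0$, Zhang \cite{Zh23} then allowed non-compactly supported data and more general nonlinearities, and Dong, Li and Zhao \cite{DoLiZh23} allowed a class of large data. Both papers use the scaling vector field and ghost weight energies.

\paragraph{Main results}

Our main purpose is to give a simple proof of the following statement, which is \cite[Theorem 1.1]{DoLi22}.

\begin{theorem}[Global existence and decay]\label{thm:main}
For each integer $N\ge2$ there are $\eps_0,C>0$ with the following property. Let $m\in[0,1]$ and $0<\eps\le\eps_0$, and let $\psi_0$ be supported in $\{|x|\le1\}$ with $\|\psi_0\|_{H^{N+1}}\le\eps$. Then \eqref{eq:model} has a unique solution $\psi\in C([2,\infty);H^{N+1}(\RR^2))$. It vanishes for $r>t-1$, and for $r\le t-1$ it satisfies
\begin{equation}\label{eq:decay}
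|\psi(t,x)|\le\frac{C\eps}{t^{1/2}(t-r)^{1/2}+mt}.
\end{equation}
\end{theorem}

The other two theorems of \cite{DoLi22} can then be obtained quickly, in sharper form. Let $S(t)=e^{it(i\gamma^0\gamma^a\del_a+m\gamma^0)}$ be the free Dirac group.

\begin{theorem}[Scattering]\label{thm:scat}
For the solution in Theorem \ref{thm:main} there is $\psi^+\in H^{N+1}$ such that, uniformly in $m\in[0,1]$,
\[
\|\psi(t)-S(t-2)\psi^+\|_{H^{N+1}}\le C\eps^3\,\frac{\ln t}{t},\qquad t\ge2 .
\]
\end{theorem}

\begin{theorem}[Massless decay]\label{thm:massless}
If $m=0$ and $\eps_0$ is small enough, the solution in Theorem \ref{thm:main} satisfies $|\psi(t,x)|\le C\eps\,t^{-1/2}(t-r)^{-3/2}$ for $r\le t-1$.
\end{theorem}

\begin{remark}
The scattering rates in \cite[Theorem 1.3]{DoLi22} are $O(t^{-1/2})$ in $H^{N+1}$ and $o(t^{-1/2})$ in $H^{N-1}$. In \cite[Theorem 1.5]{DoLi22} the bound of Theorem \ref{thm:massless} carries an extra factor $(\ln t)^2$.
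\end{remark}

\paragraph{Strategy of proof}

Inside the light cone we set
\begin{equation}\label{eq:B}
s=\sqrt{t^2-r^2},\qquad B=\frac{tI_2-x_a\gamma^0\gamma^a}{s},\qquad |v|_B^2=v^*Bv\quad(v\in\CC^2).
\end{equation}
Thus $|v|_B$ is the length of the spinor $v$ in the rest frame of an observer with velocity $x/t$. The charge identity controls $|\psi|_B$ in $L^2$ on each hyperboloid $s=\mathrm{const}$, in terms of the \emph{same} norm of the source. The fundamental theorem of calculus, applied to the scalar $|\psi|_B^2$, then gives $|\psi|_B^2\lesssim\eps^2/(st)$. Since $|F(\psi)|_B\le|\psi|_B^3$ and $1/(st)\le s^{-2}$ is integrable in $s$, Picard iteration converges on the whole cone.

In \cite{DoLi22} the energy is split into the $L^2$ norms of $(s/t)\psi$ and of a good component of $\psi$, while the source is measured in the unweighted $L^2$ norm. This mismatch has to be repaired. One decomposes $\psi^*\gamma^0\psi$ into four terms, commutes two boosts through the matrix defining the good component, and estimates each term both in $L^2$ and in $L^\infty$ (Lemma 2.7, Proposition 3.1 and Lemmas 3.2--3.3 there). None of these steps occurs here. Moreover, our Sobolev inequality holds on hyperboloids cut off at $t=2$. We can therefore start directly from the given data, without first solving up to an initial hyperboloid and without a continuation argument.

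The individual tools have precedents. Hyperboloidal energy methods go back to Klainerman \cite{Kl85}; see also \cite{Ho97,LeMa14}. The modified boosts are taken from Bachelot \cite{Ba88}, and their Leibniz rule for $\phi^*\gamma^0\psi$ from Dong and Wyatt \cite{DoWy24}. Dong, LeFloch and Wyatt \cite{DoLeWy21} used the mass-independent flux through hyperboloids and solved the equation for $m\psi$; our last step follows them and \cite{DoLi22}. The density $|\psi|_B^2$ is the normal component of the Dirac current. LeFloch, Ma and Zhang \cite{LeMaZh25,LeMaZh26} use it, with a Sobolev inequality for it, for the Einstein--Dirac system in three space dimensions. The benefit of keeping the factor $\gamma^0$ in the source term of the charge identity was observed in \cite{DoLiMaYu22,Zh23}, where it is exploited through a null decomposition. Our contribution is to carry out the entire argument in the single norm $|\cdot|_B$, where the Cauchy--Schwarz inequality suffices.

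\paragraph{Outline}
Section \ref{sec:pre} contains the linear estimates, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Sections \ref{sec:scat} and \ref{sec:massless}, on which that proof does not depend, treat Theorems \ref{thm:scat} and \ref{thm:massless}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Greek indices run over $0,1,2$ and Roman indices over $1,2$, and repeated indices are summed. We put $k=N+1\ge3$. Constants, including those implicit in $\lesssim$, depend only on $N$. By \eqref{eq:gamma}, the matrices $\gamma^\mu$ are unitary, $\gamma^0$ and $\alpha_a:=\gamma^0\gamma^a$ are Hermitian, and
\begin{equation}\label{eq:alpha}
(\gamma^0)^2=I_2,\qquad
\alpha_a\gamma^0+\gamma^0\alpha_a=0,\qquad
\alpha_a\alpha_b+\alpha_b\alpha_a=2\delta_{ab}I_2 .
\end{equation}
We write
\[
P=i\gamma^\mu\del_\mu+m,\qquad L_a=t\del_a+x_a\del_t,\qquad \Lh_a=L_a-\tfrac12\alpha_a .
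\]
The commutators $[\gamma^\mu\del_\mu,L_a]$ and $[\gamma^\mu\del_\mu,\frac12\alpha_a]$ both equal $\gamma^0\del_a+\gamma^a\del_t$, so $\Lh_a$ commutes with $P$. The symbol $\Gamma^I$ denotes a product, in any order, of $|I|$ operators from $\{\del_t,\del_1,\del_2,\Lh_1,\Lh_2\}$. Every $\Gamma^I$ commutes with $P$.

Let $\Kcal=\{t\ge2,\ r\le t-1\}$, and note that $1\le s\le t\le s^2$ in $\Kcal$. Let $\Dcal$ be the space of smooth $\CC^2$-valued functions on $[2,\infty)\times\RR^2$ that vanish outside $\Kcal$. The linear equation $P\psi=G$ reads
\begin{equation}\label{eq:lin}
\del_t\psi+\alpha_a\del_a\psi=im\gamma^0\psi-i\gamma^0G,
\end{equation}
and is solved by Duhamel's formula
\begin{equation}\label{eq:duhamel}
\psi(t)=S(t-2)\psi(2)-i\int_2^tS(t-\tau)\gamma^0G(\tau)\,\rd\tau .
\end{equation}
The group $S(t)$ is unitary on every $H^j$ and propagates supports at speed at most one. Hence $\psi\in\Dcal$ whenever $G\in\Dcal$ and $\psi(2)$ is smooth and supported in the unit ball.

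\subsection{The invariant norm}

\begin{lemma}\label{lem:B}
For $t>r$ the matrix $B$ in \eqref{eq:B} is positive definite, and for $u,v\in\CC^2$,
\begin{gather}
|u^*\gamma^0v|\le|u|_B|v|_B, \label{eq:CS}\\
t(t-r)|v|^2\le st\,|v|_B^2,\qquad |sBv|^2\le2st\,|v|_B^2 . \label{eq:compare}
\end{gather}
For smooth spinor fields $\phi,\psi$, and for both $A=\gamma^0$ and $A=B$,
\begin{equation}\label{eq:leibniz}
L_a(\phi^*A\psi)=(\Lh_a\phi)^*A\psi+\phi^*A\Lh_a\psi .
\end{equation}
\end{lemma}

\begin{proof}
Since $(x_a\alpha_a)^2=r^2I_2$, the eigenvalues of the Hermitian matrix $B$ lie in $\{(t\pm r)/s\}$. This gives positivity and \eqref{eq:compare}. Also $B^{-1}=(tI_2+x_a\alpha_a)/s=\gamma^0B\gamma^0$, so
\[
|u^*\gamma^0v|^2\le(u^*Bu)\,(v^*\gamma^0B^{-1}\gamma^0v)=|u|_B^2|v|_B^2 .
\]
Identity \eqref{eq:leibniz} amounts to $L_aA=-\frac12(\alpha_aA+A\alpha_a)$. For $A=\gamma^0$ both sides vanish. For $A=B$ both sides equal $(x_aI_2-t\alpha_a)/s$, by \eqref{eq:alpha} and $L_as=0$.
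\end{proof}

\subsection{Energy and Sobolev estimates on hyperboloids}

For $s\ge1$ we define the truncated hyperboloid, parametrized by $x$, and its norm by
\[
\Hcal_s=\{t^2-r^2=s^2,\ t\ge2\},\qquad
\|\psi\|_{\Hcal_s}^2=\int_{\Hcal_s}|\psi|_B^2\,\frac st\,\rd x .
\]
These surfaces foliate $\Kcal$, and $\rd t\,\rd x=(s/t)\,\rd s\,\rd x$.

\begin{proposition}\label{prop:energy}
For $\psi\in\Dcal$, both $\sup_{s\ge1}\|\psi\|_{\Hcal_s}$ and $\sup_{t\ge2}\|\psi(t)\|_{L^2}$ are at most
\[
\|\psi(2)\|_{L^2}+2\int_1^\infty\|P\psi\|_{\Hcal_s}\,\rd s .
\]
\end{proposition}

\begin{proof}
Put $G=P\psi$, $p=\|\psi(2)\|_{L^2}$ and $q=\int_1^\infty\|G\|_{\Hcal_s}\rd s$. We may assume $q<\infty$. Multiply \eqref{eq:lin} by $2\psi^*$ and take real parts. The mass term drops out, and
\begin{equation}\label{eq:charge}
\del_t|\psi|^2+\del_a(\psi^*\alpha_a\psi)=2\,\mathrm{Im}(\psi^*\gamma^0G).
\end{equation}
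By \eqref{eq:CS} the right-hand side is at most $2|\psi|_B|G|_B$. Integrate over $\{t\ge2,\ t^2-r^2\le\sigma^2\}$, which meets $\Kcal$ in a compact set. The flux density through $\Hcal_\sigma$ with respect to $\rd x$ is $|\psi|^2-(x_a/t)\psi^*\alpha_a\psi=(\sigma/t)|\psi|_B^2$. Therefore
\[
\|\psi\|_{\Hcal_\sigma}^2\le p^2+2\int_1^\sigma\|\psi\|_{\Hcal_s}\|G\|_{\Hcal_s}\,\rd s .
\]
The finite number $E=\sup_{s\le\sigma}\|\psi\|_{\Hcal_s}$ thus satisfies $E^2\le p^2+2qE$, so $E\le p+2q$ for every $\sigma$. Integrating \eqref{eq:charge} over $[2,t]\times\RR^2$ now gives $\|\psi(t)\|_{L^2}^2\le p^2+2q(p+2q)\le(p+2q)^2$.
\end{proof}

\begin{proposition}\label{prop:sobolev}
For $\psi\in\Dcal$ and $(t,x)\in\Hcal_s$,
\[
st\,|\psi(t,x)|_B^2\le7\max_{|I|\le2}\|\Gamma^I\psi\|_{\Hcal_s}^2 .
\]
\end{proposition}

\begin{proof}
Let $f=|\psi|_B^2$. In the parametrization of $\Hcal_s$ by $x$, the coordinate derivatives are $t^{-1}L_a$. The mixed derivative of $tf$ is
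\[
(t^{-1}L_1)(t^{-1}L_2)(tf)=\frac1t\Big(L_1L_2f+\frac{x_2}{t}L_1f-\frac{x_1x_2}{t^2}f\Big).
\]
Integrate this over a quadrant with vertex $x$ in which both coordinates increase in absolute value. The time coordinate only increases there, so we remain on $\Hcal_s$. Since $f$ has compact support on $\Hcal_s$, we obtain
\[
st\,f(t,x)\le\int_{\Hcal_s}\big(|L_1L_2f|+|L_1f|+f\big)\,\frac st\,\rd x .
\]
By \eqref{eq:leibniz}, the functions $L_1L_2f$, $L_1f$ and $f$ consist of four, two and one terms of the form $(\Gamma^I\psi)^*B\,\Gamma^J\psi$ with $|I|,|J|\le2$. Apply the Cauchy--Schwarz inequality to each term.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Linear and trilinear estimates}

For $\psi,G\in\Dcal$ we define the (possibly infinite) norms
\begin{align*}
\|\psi\|_X&=\sum_{|I|\le k}\Big(\sup_{s\ge1}\|\Gamma^I\psi\|_{\Hcal_s}+\sup_{t\ge2}\|\Gamma^I\psi(t)\|_{L^2}\Big),\\
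\|G\|_Y&=\sum_{|I|\le k}\Big(\int_1^\infty\|\Gamma^IG\|_{\Hcal_s}\,\rd s+\|\Gamma^IG(2)\|_{L^2}\Big).
\end{align*}
Proposition \ref{prop:sobolev} shows that in $\Kcal$
\begin{equation}\label{eq:pointwise}
|\Gamma^I\psi|_B\lesssim(st)^{-1/2}\|\psi\|_X,\qquad |I|\le k-2 .
\end{equation}
Let $\Ncal(\phi_1,\phi_2,\phi_3)=(\phi_1^*\gamma^0\phi_2)\phi_3$, so that $F(\psi)=\Ncal(\psi,\psi,\psi)$.

\begin{proposition}\label{prop:XY}
For $\psi,\phi_1,\phi_2,\phi_3\in\Dcal$ we have, uniformly in $m\in[0,1]$,
\begin{align}
\|\psi\|_X&\lesssim\|\psi(2)\|_{H^k}+\|P\psi\|_Y, \label{eq:linear}\\
\|\Ncal(\phi_1,\phi_2,\phi_3)\|_Y&\lesssim\|\phi_1\|_X\|\phi_2\|_X\|\phi_3\|_X . \label{eq:trilinear}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{eq:linear}, apply Proposition \ref{prop:energy} to $\Gamma^I\psi$, $|I|\le k$. Only $\|\Gamma^I\psi(2)\|_{L^2}$ remains to be bounded. The coefficients of $\Gamma^I$ are bounded on $\{t=2,\ r\le1\}$. Repeated use of \eqref{eq:lin} expresses each derivative of $\psi$ of order at most $k$ through spatial derivatives of $\psi$ of order at most $k$ and derivatives of $P\psi$ of order at most $k-1$. The coefficients are polynomials in $m\in[0,1]$, hence bounded. This proves \eqref{eq:linear}.

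For \eqref{eq:trilinear}, we may assume $\|\phi_j\|_X\le1$. For scalar $f$ we have $\Lh_a(f\phi)=(L_af)\phi+f\Lh_a\phi$. Together with \eqref{eq:leibniz}, this shows that $\Gamma^I\Ncal(\phi_1,\phi_2,\phi_3)$ is a sum of $3^{|I|}$ terms
\[
\Ncal(\Gamma^{I_1}\phi_1,\Gamma^{I_2}\phi_2,\Gamma^{I_3}\phi_3),\qquad |I_1|+|I_2|+|I_3|=|I|\le k .
\]
By \eqref{eq:CS}, the norm $|\cdot|_B$ of such a term is at most $\prod_j|\Gamma^{I_j}\phi_j|_B$. As $k\ge3$, two of the three orders $|I_j|$ are at most $\lfloor k/2\rfloor\le k-2$, and \eqref{eq:pointwise} applies to those two factors. Hence
\begin{equation}\label{eq:key}
|\Gamma^I\Ncal(\phi_1,\phi_2,\phi_3)|_B\lesssim\frac1{st}\sum_{j=1}^3\sum_{|J|\le k}|\Gamma^J\phi_j|_B .
\end{equation}
Since $t\ge s$, we get $\|\Gamma^I\Ncal\|_{\Hcal_s}\lesssim s^{-2}$, which is integrable on $[1,\infty)$. On $\{t=2,\ r\le1\}$ the norms $|\cdot|_B$ and $|\cdot|$ are comparable, so \eqref{eq:key} also gives $\|\Gamma^I\Ncal(2)\|_{L^2}\lesssim1$.
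\end{proof}

\subsection{Iteration and pointwise decay}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} By dilating and mollifying $\psi_0$, choose smooth $f_n$ supported in the unit ball with $\|f_n-\psi_0\|_{H^k}\le2^{-n}\eps$. Let $\psi^{(0)}=0$, and for $n\ge1$ let $\psi^{(n)}\in\Dcal$ solve the linear problem
\[
P\psi^{(n)}=F(\psi^{(n-1)}),\qquad \psi^{(n)}(2)=f_n .
\]
Let $C_0$ be the product of the constants in \eqref{eq:linear} and \eqref{eq:trilinear}, both taken to be at least $1$. Choose $\eps_0$ with $54C_0^3\eps_0^2\le1$; this choice does not depend on $m$. From $\|\psi^{(n)}\|_X\le C_0(2\eps+\|\psi^{(n-1)}\|_X^3)$ we get by induction
\begin{equation}\label{eq:bound}
\|\psi^{(n)}\|_X\le3C_0\eps .
\end{equation}
Since $F(u)-F(v)=\Ncal(u-v,u,u)+\Ncal(v,u-v,u)+\Ncal(v,v,u-v)$, the numbers $d_n=\|\psi^{(n+1)}-\psi^{(n)}\|_X$ satisfy
\[
d_n\le C_0\big(2^{1-n}\eps+3(3C_0\eps)^2d_{n-1}\big)\le2^{1-n}C_0\eps+\tfrac12d_{n-1}.
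\]
Thus $\sum d_n<\infty$. In particular $\psi^{(n)}(t)$ converges in $H^k$, uniformly in $t$, and hence also pointwise. The limit $\psi\in C([2,\infty);H^k)$ vanishes outside $\Kcal$. As $H^k$ is an algebra, we can pass to the limit in \eqref{eq:duhamel}, so $\psi$ solves \eqref{eq:model}.

\emph{Uniqueness.} Two solutions in $C([2,T];H^k)$ are bounded on $[2,T]\times\RR^2$. By \eqref{eq:duhamel}, their difference $w$ satisfies $\|w(t)\|_{L^2}\le c\int_2^t\|w(\tau)\|_{L^2}\rd\tau$ for some finite $c$. Gronwall's lemma gives $w=0$.

\emph{Decay.} Since $k-2\ge1$, the estimates \eqref{eq:compare}, \eqref{eq:pointwise} and \eqref{eq:bound} give, in $\Kcal$,
\begin{equation}\label{eq:wave}
t^{1/2}(t-r)^{1/2}\,|\Gamma^I\psi^{(n)}|+|sB\,\Gamma^I\psi^{(n)}|\lesssim\eps,\qquad|I|\le1 .
\end{equation}
Substituting $t\del_a=L_a-x_a\del_t$ into $P$, we find $tP=i\gamma^0sB\,\del_t+i\gamma^aL_a+mt$. Therefore
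\[
mt\,|\psi^{(n)}|\le|sB\,\del_t\psi^{(n)}|+\sum_a|L_a\psi^{(n)}|+t\,|\psi^{(n-1)}|^3\lesssim\eps,
\]
where we used \eqref{eq:wave}, $L_a=\Lh_a+\frac12\alpha_a$ and $t-r\ge1$. Adding this to \eqref{eq:wave} with $|I|=0$ and letting $n\to\infty$ proves \eqref{eq:decay}.
\end{proof}

\begin{remark}
The proof also covers $F(\psi)=(\psi^*H\psi)\psi$ for any constant matrix $H$, with constants depending on $H$. This extension was indicated, without details, in a remark of \cite{Zh23}. The Leibniz rule now produces lower order terms of the same form with other constant matrices $H'$. By \eqref{eq:compare}, $|u^*H'v|\le\|H'\|\frac{s}{t-r}|u|_B|v|_B$. The factor $1/(st)$ in \eqref{eq:key} thus becomes $1/(t(t-r))\le2s^{-2}$, which is still integrable.
\end{remark}

\section{Scattering for the Dirac field}\label{sec:scat}

So far we have used only the bound $1/(st)\le s^{-2}$ in \eqref{eq:key}. Keeping the factor $1/t$ gives the scattering rate.

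\begin{proof}[Proof of Theorem \ref{thm:scat}]
Fix $n\ge1$ and $2\le t_1<t_2$. Let $\chi(t)$ be smooth with $0\le\chi\le\mathbf 1_{\{t>t_1\}}$, and let $w\in\Dcal$ solve $Pw=\chi F(\psi^{(n-1)})$ with $w(2)=0$. On the support of this source we have $s\ge\sqrt{t_1}$ and $t\ge\max(s,t_1)$. Apply Proposition \ref{prop:energy} to the spatial derivatives of $w$, noting that these derivatives commute with $\chi$. By \eqref{eq:key} and \eqref{eq:bound},
\[
\|w(t_2)\|_{H^k}\lesssim\eps^3\int_{\sqrt{t_1}}^\infty\frac{\rd s}{s\max(s,t_1)}=\eps^3\,\frac{1+\frac12\ln t_1}{t_1}.
\]
As $\chi$ increases to $\mathbf 1_{\{t>t_1\}}$, formula \eqref{eq:duhamel} shows that $w(t_2)$ tends to $\psi^{(n)}(t_2)-S(t_2-t_1)\psi^{(n)}(t_1)$ in $H^k$. Letting $n\to\infty$ and using that $S$ is unitary, we obtain
\[
\|S(2-t_2)\psi(t_2)-S(2-t_1)\psi(t_1)\|_{H^k}\lesssim\eps^3\,\frac{\ln t_1}{t_1}.
\]
Hence $S(2-t)\psi(t)$ has a limit $\psi^+$ in $H^k$, and letting $t_2\to\infty$ gives the estimate.
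\end{proof}

\section{Improved decay in the massless case}\label{sec:massless}

For $m=0$ we use the classical conformal method of Choquet-Bruhat and Christodoulou \cite{ChCh81,Ch86}. An inversion turns the decay estimate into a bound on a finite time interval.

\begin{proof}[Proof of Theorem \ref{thm:massless}]
In $\Kcal\cap\{s\le2\}$ we have $t\le4$, and \eqref{eq:decay} suffices. In the region $\{s\ge2\}$ set
\[
y=(y^0,y^1,y^2)=(t+2,x),\qquad \rho^2=-y_\mu y^\mu,\qquad z=y/\rho^2,\qquad M=y_\mu\gamma^\mu,
\]
where indices are lowered with $g$. Since $\rho^2=s^2-4+4y^0$, the map $y\mapsto z=(z^0,z')$ is a diffeomorphism of this region onto $\mathcal C=\{|z'|<z^0\le\frac14\}$. It sends $\Hcal_2$ to the top disc of $\mathcal C$.

From \eqref{eq:gamma} we have $M^2=\rho^2I_2$, $M^*\gamma^0=\gamma^0M$ and $\gamma^\nu M+M\gamma^\nu=-2y^\nu I_2$. Consequently
\begin{gather*}
\gamma^\mu\del_\mu(\rho^{-3}M)=3\rho^{-5}M^2-3\rho^{-3}I_2=0,\\
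\gamma^\mu M\,\frac{\del z^\nu}{\del y^\mu}=\rho^{-2}(\gamma^\nu M+2y^\nu I_2)=-\rho^{-2}M\gamma^\nu .
\end{gather*}
The solution $\psi$ is $C^1$, because $k\ge3$. Define $\phi$ on $\mathcal C$ by $\psi=\rho^{-3}M\phi(z)$. The identities above give $i\gamma^\mu\del_\mu\psi=-\rho^{-5}M\,i\gamma^\nu\del_{z^\nu}\phi$ and $F(\psi)=\rho^{-7}MF(\phi)$. As $z_\mu z^\mu=-\rho^{-2}$, it follows that
\begin{equation}\label{eq:inverted}
i\gamma^\nu\del_{z^\nu}\phi=(z_\mu z^\mu)F(\phi)\qquad\text{in }\mathcal C .
\end{equation}

The restriction of $\psi$ to $\Hcal_2$ is supported in $r\le3/2$. Its $H^3$ norm is $O(\eps)$ by \eqref{eq:bound}, since the coordinate derivatives on $\Hcal_2$ are $t^{-1}L_a$. Thus $\phi(\frac14,\cdot)$, extended by zero, is $O(\eps)$ in $H^3(\RR^2)$.

Replace the coefficient $z_\mu z^\mu$ in \eqref{eq:inverted} by a fixed $C_c^\infty$ function that agrees with it on $\mathcal C$. Since $H^3$ is an algebra, for small $\eps$ Duhamel's formula with these data at $z^0=\frac14$ defines a contraction on a ball of radius $O(\eps)$ in $C([0,\frac14];H^3)$. Its fixed point agrees with $\phi$ in $\mathcal C$. To see this, apply \eqref{eq:charge} to the difference on each compact cone $\{|z'|\le z^0-\delta,\ z^0\le\frac14\}$, $\delta>0$, and use Gronwall's lemma backwards in $z^0$.

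Hence $|\phi|\lesssim\eps$ in $\mathcal C$. Finally $\|M\|\lesssim t$ and $\rho^2\ge t(t-r)$, so
\[
|\psi|\lesssim\eps\,t\rho^{-3}\le\eps\,t^{-1/2}(t-r)^{-3/2}. \qedhere
\]
\end{proof}

\end{document}
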